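\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathcal F}
\newcommand{\pre}{\preccurlyeq}

\title{On intersections of parabolic subgroups\\
of Artin--Tits groups of spherical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cumplido, Gebhardt, Gonz\'alez-Meneses
and Wiest that the parabolic subgroups of an Artin--Tits group of spherical
type are closed under intersection. A finiteness argument shows that, after a
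conjugation, the intersection is generated by positive elements. We then show
that a parabolic subgroup which contains a positive element contains each of
its letters.

The same argument proves that parabolic subgroups are closed under taking
roots. The existence of parabolic closures and the lattice property follow.
No normal forms or summit sets are used.
\end{abstract}

\section{Introduction}

An Artin--Tits group $A_S$ is given by a finite set $S$ of generators, with at
most one relation $sts\cdots=tst\cdots$ for each pair of distinct generators,
both sides having the same length $m(s,t)\geq2$. It has \emph{spherical type}
when the Coxeter group $W_S$, its quotient by the relations $s^2=1$, is finite.
For $X\subseteq S$, let $A_X$ be the subgroup generated by $X$. The conjugates
of the subgroups $A_X$ are called \emph{parabolic subgroups}.

In a braid group, parabolic subgroups can be studied through the curves that
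bound their supports in a punctured disc. Cumplido, Gebhardt,
Gonz\'alez-Meneses and Wiest~\cite{CGGW} established their basic properties in
all spherical types by algebraic means. The purpose of this paper is to give a
short proof of their main theorem:

\medskip\noindent
{\bf Theorem~\ref{T:intersection}} (\cite[Theorem~9.5]{CGGW}){\bf.}
{\em If $A_S$ has spherical type and $P,Q\subseteq A_S$ are parabolic
subgroups, then $P\cap Q$ is parabolic.}
\medskip

The proof also gives their result on roots:

\medskip\noindent
{\bf Theorem~\ref{T:roots}} (\cite[Corollary~8.3]{CGGW}){\bf.}
{\em If $A_S$ has spherical type and a parabolic subgroup $P$ contains
$\beta^m$, where $\beta\in A_S$ and $m\neq0$, then $P$ contains $\beta$.}
\medskip

\noindent
From these two statements we deduce, in Section~\ref{S:lattice}, that parabolic
subgroups form a lattice, that each element lies in a smallest parabolic
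subgroup (its \emph{parabolic closure}), and that an element has the same
parabolic closure as its nonzero powers.

The original proof goes in the opposite direction. It first constructs
parabolic closures, using summit sets for infinitely many Garside structures
and the transport map. It then chooses an extremal element of $P\cap Q$, and
analyses the normal forms and positive conjugates of a sequence of elements
built from it. Gonz\'alez-Meneses and Marin~\cite[Sections~4--6]{GMM} shortened
this proof and extended it to complex braid groups. They replace summit sets by
recurrent elements for a conjugation called swap, and they too construct
parabolic closures before treating intersections. The argument of~\cite{CGGW}
was also revisited by Digne and Michel~\cite{Mic}. A recent
preprint~\cite{OAI} proves the intersection theorem for all Artin--Tits groups,
by means of an action on complexes of projective modules and height functions
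on cosets.

Here we work with the whole subgroup $P\cap Q$ at once. There are two steps.
\begin{enumerate}
\item If a positive element lies in a parabolic subgroup, so do all its letters
(Proposition~\ref{P:letters}).
\item The stabilizer of a finite set of cosets $gA_X$ has a conjugate which is
generated by positive elements (Proposition~\ref{P:positive}).
\end{enumerate}
By the second step we may suppose that $P\cap Q$ is generated by positive
elements. By the first, it is then generated by a subset of $S$. We prove both
steps from the classical facts listed in Section~\ref{S:Garside}.

The statement of the first step is known: it is essentially the description of
the parabolic closure of a positive element in~\cite[Section~6]{CGGW}, and it
corresponds to the preservation of supports in~\cite{GMM}. In~\cite{CGGW} it
comes from a classification of minimal conjugating elements. We replace that
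classification by a count of reflections, and combine the count with the
convexity argument of El-Rifai and Morton~\cite{ElM}. The second step, and its
use in place of parabolic closures, appear to be new. Its proof combines two
familiar devices: the pigeonhole argument used to intersect quasiconvex
subgroups~\cite{Sho}, and taking the least common multiple of a finite set, as
in Dehornoy's proof of torsion-freeness~\cite{Deh}.

\section{Results from Coxeter and Garside theory}\label{S:Garside}

In this section we fix notation and state the results that we take for granted.
From now on $A_S$ has spherical type.

Let $A_X^+$ be the submonoid generated by $X\subseteq S$. The elements of
$A_S^+$ are called \emph{positive}. We write $a\pre b$, and say that $a$ is a
\emph{prefix} of $b$, if $a^{-1}b$ is positive. This relation is invariant
under left multiplication. We put $[a,b]=\{g\in A_S: a\pre g\pre b\}$.

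We denote by $\overline g$ the image of $g\in A_S$ in $W_S$, by $W_X$ the image
of $A_X$, and by $\ell$ the word length in $W_S$. The first two facts below can
be found in~\cite[Chapter~IV, \S1]{Bou} and~\cite[Chapter~1]{Hum}. The other
three are due to Brieskorn and Saito~\cite{BS} and to Deligne~\cite{Del}.

\begin{enumerate}[(F1)]
\item All reduced words for $u\in W_S$ represent the same positive element
$\widehat u\in A_S$. The elements $\widehat u$ are called \emph{simple}. If
$\ell(uu')=\ell(u)+\ell(u')$, then $\widehat{uu'}=\widehat u\,\widehat{u'}$. If
$u\in W_X$, then $\widehat u\in A_X^+$.

\item If $d$ has minimal length in $W_Xd$, then $\ell(ud)=\ell(u)+\ell(d)$ for
all $u\in W_X$. The symmetric statement holds for $dW_X$.

\item Two positive words represent the same element of $A_S$ if and only if one
can be obtained from the other by successively replacing one side of a defining
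relation by the other side.

\item $(A_S,\pre)$ is a lattice. We denote its meet and join by $\wedge$ and
$\vee$.

\item Let $\Delta_X$ be the simple element that lifts the longest element of
$W_X$. Conjugation by $\Delta_X$ permutes $X$, and $s^{-1}\Delta_X\in A_X^+$
for every $s\in X$. For $\Delta=\Delta_S$, the element $\Delta^2$ is central,
and $[1,\Delta]$ is the set of simple elements.
\end{enumerate}

By (F3), all positive words representing an element $v\in A_S^+$ have the same
length $|v|$ and involve the same set of letters, the \emph{support}
$\supp(v)\subseteq S$. Hence each interval $[1,v]$ is finite, and its elements
have support contained in $\supp(v)$. Note also that $\supp(v^n)=\supp(v)$ for
$n\geq1$.

The next lemma is standard (see for instance~\cite{AP}). We include the proof.

\begin{lemma}\label{L:cosets}
For $X\subseteq S$, the subgroup $A_X$ is the increasing union of the intervals
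$[\Delta_X^{-k},\Delta_X^k]$, for $k\geq0$. Consequently, every coset $gA_X$ is
closed under $\wedge$ and $\vee$, and every positive element of $A_X$ has its
support in $X$.
\end{lemma}

\begin{proof}
By (F5), $\Delta_X$ normalizes $A_X^+$, and $s^{\pm1}\Delta_X\in A_X^+$ for
$s\in X$. So if $a$ is a product of at most $k$ elements of $X\cup X^{-1}$,
then $\Delta_X^ka$ and $a^{-1}\Delta_X^k$ are positive, that is,
$a\in[\Delta_X^{-k},\Delta_X^k]$. Conversely, if $a$ lies in this interval,
then $\Delta_X^ka\in[1,\Delta_X^{2k}]\subseteq A_X^+$, so $a\in A_X$.

Intervals are closed under $\wedge$ and $\vee$. Hence so is $A_X$, and so are
its left translates. Finally, a positive element of $A_X$ lies in some
$[1,\Delta_X^k]$, so its support is contained in $X$.
\end{proof}

\section{Positive elements in a parabolic subgroup}\label{S:letters}

In this section we show that a parabolic subgroup contains the support of each
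of its positive elements. We begin by comparing, in the Coxeter group, the
supports of two conjugate positive elements. The tool is the usual sequence of
reflections of a word~\cite[Chapter~IV, \S1.4]{Bou}, counted with
multiplicities. A related result for elements of minimal length in a conjugacy
class appears in~\cite{DGM}.

\begin{lemma}\label{L:reflections}
Let $v,w,c$ be positive elements with $vc=cw$, and let $X=\supp(v)$ and
$Y=\supp(w)$. Then $W_X\overline c=\overline c\,W_Y$.
\end{lemma}

\begin{proof}
To a positive word $s_1\cdots s_k$ we attach the multiset
$N(s_1\cdots s_k)=\{t_1,\ldots,t_k\}$, where
\[
  t_i=(\overline{s_1\cdots s_{i-1}})\;\overline{s_i}\;
      (\overline{s_1\cdots s_{i-1}})^{-1}\in W_S .
\]
Writing $+$ for the sum of multisets, we have
\begin{equation}\label{E:cocycle}
  N(ab)=N(a)+\overline a\,N(b)\,\overline a^{\,-1}
\end{equation}
for all positive words $a$ and $b$. The two sides of a defining relation
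$sts\cdots=tst\cdots$ give the same elements $(\overline{st})^j\,\overline s$,
for $0\leq j<m(s,t)$, in opposite orders. So, by (F3) and~\eqref{E:cocycle},
$N$ is well defined on $A_S^+$. Since $t_i\cdots t_1=\overline{s_1\cdots s_i}$
for every $i$, the elements of $N(a)$ generate $W_{\supp(a)}$.

Replacing $v$ and $w$ by their $|W_S|$-th powers changes neither their supports
nor the equation $vc=cw$. We may therefore assume that $\overline v=1$. Then
\[
  N(v)+N(c)=N(vc)=N(cw)=N(c)+\overline c\,N(w)\,\overline c^{\,-1}.
\]
Thus $N(v)=\overline c\,N(w)\,\overline c^{\,-1}$, and these multisets generate
$W_X$ and $\overline c\,W_Y\overline c^{\,-1}$ respectively.
\end{proof}

When $c$ is simple, this equality lifts to $A_S$. The argument is the usual one
for ribbons~\cite{Par,God}.

\begin{lemma}\label{L:simple}
In the situation of Lemma~\ref{L:reflections}, if $c$ is simple, then
$c^{-1}A_Xc=A_Y$.
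\end{lemma}

\begin{proof}
Let $d$ be a shortest element of $W_X\overline c=\overline c\,W_Y$. This set
equals both $W_Xd$ and $dW_Y$, so the equation $ud=du'$ defines a bijection
$u\mapsto u'$ from $W_X$ to $W_Y$. By (F2) and (F1),
\[
  \widehat u\,\widehat d=\widehat{ud}=\widehat d\,\widehat{u'} .
\]
The elements $\widehat u$ generate $A_X$ and the elements $\widehat{u'}$
generate $A_Y$. Hence $\widehat d^{\,-1}A_X\widehat d=A_Y$. Finally,
$\overline c=ud$ for some $u\in W_X$. As $c$ is simple, we have
$c=\widehat{ud}=\widehat u\,\widehat d$ with $\widehat u\in A_X$, and the
result follows.
\end{proof}

\begin{proposition}\label{P:letters}
Let $v$ be a positive element of the parabolic subgroup $P=gA_Yg^{-1}$. Then
$\supp(v)\subseteq P$. More precisely, there are $a\in A_Y$ and $Z\subseteq Y$
such that $A_{\supp(v)}=(ga)A_Z(ga)^{-1}$.
\end{proposition}

\begin{proof}
Multiplying $g$ by a large power of the central element $\Delta^2$, we may
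assume that $g$ is positive. We prove the precise statement, for all $v$ at
once, by induction on $|g|$. If $g=1$, it follows from Lemma~\ref{L:cosets}.
Suppose that $g\neq1$.

Both $g$ and $vg$ are positive elements of the coset $gA_Y$. By
Lemma~\ref{L:cosets}, so is $g\wedge vg$. If $g\wedge vg\neq g$, then this
element is shorter than $g$, and we apply the induction hypothesis to it. So we
may assume that $g\pre vg$.

Let $c=g\wedge\Delta$. This element is simple, and $c\neq1$ because the first
letter of $g$ is a prefix of $\Delta$. We have $c\pre g\pre vg$ and
$c\pre\Delta\pre v\Delta$, whence
\[
  c\pre vg\wedge v\Delta=vc .
\]
So $w=c^{-1}vc$ is positive. It belongs to $hA_Yh^{-1}$, where $h=c^{-1}g$ is
positive and shorter than $g$. By induction, $A_{\supp(w)}=(ha)A_Z(ha)^{-1}$
for some $a\in A_Y$ and $Z\subseteq Y$. Lemma~\ref{L:simple} now gives
\[
  A_{\supp(v)}=c\,A_{\supp(w)}\,c^{-1}=(ga)A_Z(ga)^{-1}. \qedhere
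\]
\end{proof}

\section{Stabilizers of finite sets of cosets}\label{S:stabilizers}

By a \emph{standard coset} we mean a subset $gA_X$ of $A_S$, with $g\in A_S$
and $X\subseteq S$. The group $A_S$ acts on standard cosets by left
multiplication, and the stabilizer of $gA_X$ is $gA_Xg^{-1}$. So the parabolic
subgroups are exactly the stabilizers of standard cosets. In this section we
consider the stabilizer of a finite set of them. The argument does not depend
on Section~\ref{S:letters}.

\begin{proposition}\label{P:positive}
Let $\F$ be a finite set of standard cosets, and let
$H=\{h\in A_S: h\F=\F\}$. Then there is $x\in A_S$ such that $x^{-1}Hx$ is
generated by its positive elements.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:cosets} with $X=S$, we can choose $k\geq0$ such that every
member of $\F$ meets $[\Delta^{-k},\Delta^k]$. Let $D=\Delta^{2k}$, a central
element, and define
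\[
  C=\{y\in A_S:\ \text{every member of $\F$ meets }[y,yD]\}.
\]
This set contains $\Delta^{-k}$, and it is invariant under left multiplication
by $H$. It has two further properties.

\smallskip
\emph{$C$ is closed under $\vee$.}
Let $y,y'\in C$ and $F\in\F$. Choose $f\in F\cap[y,yD]$ and
$f'\in F\cap[y',y'D]$. Then $f\vee f'\in F$ by Lemma~\ref{L:cosets}, and
\[
  y\vee y'\;\pre\; f\vee f'\;\pre\; yD\vee y'D=(y\vee y')D .
\]

\emph{$C$ is a finite union of $H$-orbits.}
If $y\in C$, each member of $y^{-1}\F$ has the form $dA_X$, with $d\in[1,D]$
and $X\subseteq S$. There are finitely many such cosets, so $y^{-1}\F$ takes
finitely many values as $y$ runs over $C$. Moreover, $y^{-1}\F=z^{-1}\F$ holds
if and only if $z\in Hy$.

\smallskip
Write $C=Hy_1\cup\cdots\cup Hy_r$, and put $x=y_1\vee\cdots\vee y_r\in C$.
Given $h\in H$, the element $x\vee hx$ lies in $C$. So there are $h'\in H$ and
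an index $i$ with
\[
  x\vee hx=h'y_i\pre h'x .
\]
The relations $x\pre h'x$ and $hx\pre h'x$ say that the elements
$a=x^{-1}h'x$ and $b=x^{-1}h^{-1}h'x$ of $x^{-1}Hx$ are positive. Since
$x^{-1}hx=ab^{-1}$, the proof is complete.
\end{proof}

\begin{example}
The conjugation by $x$ cannot be omitted. In the braid group on three strands,
take $\F=\{\sigma_1\langle\sigma_2\rangle\}$, so that
$H=\langle\sigma_1\sigma_2\sigma_1^{-1}\rangle$. The image of $H$ in the
symmetric group is generated by $(1\;3)$, so $H$ contains neither $\sigma_1$
nor $\sigma_2$. By Proposition~\ref{P:letters}, its only positive element
is~$1$.
\end{example}

\section{Intersections and roots}\label{S:intersection}

We now put the two steps together. The results on intersections and on roots
are both special cases of the following one.

\begin{theorem}\label{T:stabilizer}
Let $\F$ be a finite set of standard cosets. Then $H=\{h\in A_S: h\F=\F\}$ is a
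parabolic subgroup, and it stabilizes each member of $\F$.
\end{theorem}

\begin{proof}
Let $K\subseteq H$ be the intersection of the stabilizers of the members of
$\F$. Replacing $\F$ by $x^{-1}\F$ conjugates both $H$ and $K$ by $x$. So, by
Proposition~\ref{P:positive}, we may assume that $H$ is generated by its
positive elements. If $Z$ is the union of their supports, then
$H\subseteq A_Z$.

Let $v\in H$ be positive. As $v$ permutes the finite set $\F$, we have
$v^n\in K$ for some $n\geq1$. The stabilizer of each member of $\F$ is a
parabolic subgroup containing $v^n$, so it contains $\supp(v^n)=\supp(v)$ by
Proposition~\ref{P:letters}. Therefore $Z\subseteq K$, and
\[
  H\subseteq A_Z\subseteq K\subseteq H . \qedhere
\]
\end{proof}

\begin{theorem}\label{T:intersection}
If $A_S$ has spherical type and $P,Q\subseteq A_S$ are parabolic subgroups,
then $P\cap Q$ is parabolic.
\end{theorem}

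\begin{proof}
Write $P=gA_Xg^{-1}$ and $Q=hA_Yh^{-1}$, and take $\F=\{gA_X,hA_Y\}$. By
Theorem~\ref{T:stabilizer}, the stabilizer of $\F$ is parabolic and equals
$P\cap Q$.
\end{proof}

\begin{theorem}\label{T:roots}
If $A_S$ has spherical type and a parabolic subgroup $P$ contains $\beta^m$,
where $\beta\in A_S$ and $m\neq0$, then $P$ contains $\beta$.
\end{theorem}

\begin{proof}
Write $P=gA_Xg^{-1}$. The set $\F=\{\beta^igA_X: i\in\mathbb Z\}$ is finite,
because $\beta^m$ stabilizes $gA_X$. Since $\beta\F=\F$,
Theorem~\ref{T:stabilizer} shows that $\beta$ stabilizes $gA_X$.
\end{proof}

\section{The lattice of parabolic subgroups}\label{S:lattice}

In this last section we pass to infinite intersections, by the usual rank
argument (compare \cite[Proposition~10.1]{CGGW} and~\cite{MPV}). For a
parabolic subgroup $P$, let $\rk(P)$ be the least cardinality of a set
$X\subseteq S$ such that $P$ is conjugate to $A_X$.

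\begin{lemma}\label{L:rank}
If $P\subsetneq Q$ are parabolic subgroups, then $\rk(P)<\rk(Q)$.
\end{lemma}

\begin{proof}
After conjugating both subgroups, we have $P=A_X$ and $Q=gA_Yg^{-1}$ with
$|Y|=\rk(Q)$. Apply Proposition~\ref{P:letters} to the product of the letters
of $X$. We obtain $P=(ga)A_Z(ga)^{-1}$, with $a\in A_Y$ and $Z\subseteq Y$.
Since $Q=(ga)A_Y(ga)^{-1}$ is different from $P$, we have $Z\neq Y$.
\end{proof}

\begin{theorem}\label{T:lattice}
The intersection of any family of parabolic subgroups of $A_S$ is parabolic.
Hence every subset of $A_S$ is contained in a unique smallest parabolic
subgroup, and the parabolic subgroups form a complete lattice under inclusion.
\end{theorem}

\begin{proof}
The intersections of finite subfamilies are parabolic, by
Theorem~\ref{T:intersection} (the empty intersection being $A_S$). Choose one
of them, $R$, of least rank. For every member $P$ of the family,
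Lemma~\ref{L:rank} forces $R\cap P=R$. So $R$ is the intersection of the whole
family.

The smallest parabolic subgroup containing a subset is then the intersection of
all those that contain it. The meet of a family is its intersection, and its
join is the smallest parabolic subgroup containing its union.
\end{proof}

This recovers \cite[Theorems~1.1 and~10.3]{CGGW}. Denoting by $P_\alpha$ the
smallest parabolic subgroup containing $\alpha$, we also recover
\cite[Theorem~8.2]{CGGW}:

\begin{corollary}
For every $\alpha\in A_S$ and every integer $m\neq0$, one has
$P_{\alpha^m}=P_\alpha$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:roots}, the elements $\alpha$ and $\alpha^m$ belong to the
same parabolic subgroups.
\end{proof}

\end{document}
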